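\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\dg}{\operatorname{\widehat{deg}}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\NT}{\hat h}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
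\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title{On the defect of Yuan's concave transform in Arakelov geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuan conjectured that the arithmetic $\chi$-volume of an adelic line bundle is the integral, over an Okounkov body, of the sum of its local Chebyshev transforms. Ye showed that this fails on curves, computed the defect there, and bounded it from below in higher dimension. We compute the defect for every big line bundle and every flag on a smooth projective surface. Besides N\'eron--Tate heights on the curve of the flag, the formula contains N\'eron--Tate heights on the negative parts of Zariski decompositions, and a canonical height defined on the boundary of the big cone. Each of these two new terms gives counterexamples on rational surfaces with rational flags. We also compute the defect in every dimension for flags along which big classes remain ample.
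\end{abstract}

\section{Introduction}

\subsection{Local and global volumes.}
Let $X$ be a smooth projective variety of dimension $n$ over a number field $K$, and let $\ov L$ be an adelic line bundle on $X$ with $L$ big. We normalize the arithmetic $\chi$-volume as
\[
\chi(\ov L)=\limsup_{m\to\infty} m^{-n-1}\dg H^0(X,m\ov L).
\]
If $L$ is ample and the metrics are semipositive, this is the height $\ov L^{n+1}/(n+1)!$. For toric data it is the integral over a polytope of a sum of local concave functions \cite{BPS14}.

Yuan \cite{Yua09} proposed such a formula for arbitrary varieties. A flag
\[
X=X_0\supset X_1\supset\dots\supset X_n=\{x\}
\]
determines an Okounkov body $\Delta\subset\RR^n$. The metric at each place has a Chebyshev transform on $\Delta$, as in the work of Witt Nystr\"om \cite{WN14}, and these add up to a concave function $c$. Yuan proved that the \emph{defect}
\[
D=\int_\Delta c-\chi(\ov L)
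\]
is nonnegative, and he conjectured that it vanishes.

\subsection{The case of curves.}
Ye \cite{Ye26} showed that $D$ does not depend on the metrics, and that on a curve it equals the N\'eron--Tate height $\NT(L-\deg(L)\,x)$. For $n\geq2$, an ample $L$ and a smooth flag, he bounded $D$ from below by an integral of N\'eron--Tate heights on the curve $X_{n-1}$. This leaves open the value of $D$ in dimension at least two. In particular, it does not decide Yuan's conjecture when $X_{n-1}$ is rational.

\subsection{Heights on the boundary of the big cone.}
Our answer uses the following invariant. Let $P\in\Pic(X)_\RR$ be pseudoeffective and not big. We show in Section~\ref{sec:boundary} that, as a big class tends to $P$ along a segment, its $\chi$-volume has a finite limit
\[
-\hh(P)\leq0
\]
which depends neither on the segment nor on the metrics. The function $\hh$ is homogeneous of degree $n+1$ and vanishes on semiample classes. On a curve it is the N\'eron--Tate height. If $P$ carries a semipositive adelic metric, then $\hh(P)=-\ov P^{n+1}/(n+1)!$. Such self-intersections, and ample perturbations of nef line bundles, are studied by Zhang in \cite{Zha26}.

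\subsection{The defect formula.}
Let $X$ be a surface and let $(C,x)$ be a flag, so that $C$ is an irreducible curve which is smooth at $x$. Let $a$ be the coefficient of $C$ in the negative part of $L$, and let $\mu=\sup\{t: L-tC\text{ is big}\}$. For $a\le t\le\mu$, write the Zariski decomposition over $\ov K$ as
\[
L-tC=P_t+N_t,\qquad N_t=\sum_\Gamma N_\Gamma(t)\,\Gamma .
\]
The functions $N_\Gamma$ are increasing and piecewise affine, and $P_t$ has degree zero on $\Gamma$ when $N_\Gamma(t)>0$. We write $\NT_\Gamma$ for the N\'eron--Tate height on the normalization of a curve $\Gamma$.

\begin{thm}\label{thm:surface}
For every smooth projective surface, every adelic line bundle $\ov L$ with $L$ big, and every flag $(C,x)$,
\[
D=\int_a^\mu \NT_C\bigl(P_t|_C-(P_t\cdot C)\,x\bigr)\,dt
+\sum_\Gamma\int_a^\mu \NT_\Gamma(P_t|_\Gamma)\,dN_\Gamma(t)+\hh(P_\mu).
\]
\end{thm}

All three terms are nonnegative, so Yuan's formula holds exactly when each of them vanishes. The first is of the kind found by Ye. Either of the other two can be the only nonzero term, even when $X$ and $C$ are rational.

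For instance, let $p$ be a point of a smooth anticanonical curve $\Gamma$ on a del Pezzo surface of degree one, different from the base point $o$ of the anticanonical pencil. For the anticanonical bundle and any infinitesimal flag at $p$, we find $D=\frac13\NT_\Gamma(p-o)$.

In arbitrary dimension we treat smooth flags which are \emph{adapted} to $L$. This means that the classes obtained by successively subtracting and restricting to the $X_i$ remain ample as long as they are big (Definition~\ref{def:adapted}). Let $\Omega_i\subset\RR^i$ be the interior of the projection of $\Delta$ to the first $i$ coordinates. Each $t\in\Omega_i$ determines a class $P_t$ on the boundary of the big cone of $X_i$.

\begin{thm}\label{thm:adapted}
If $L$ is ample and the flag is adapted to $L$, then
\[
D=\sum_{i=0}^{n-1}\int_{\Omega_i}\hh(P_t)\,dt,
\]
where $\Omega_0$ is a point of mass one.
\end{thm}

It follows that Ye's lower bound is an equality for flags cut out by multiples of $L$. We do not treat non-adapted flags in dimension at least three, and we do not claim a closed expression for $\hh$ on every class.

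\subsection{Strategy of proof.}
We filter $H^0(X,mL)$ by orders of vanishing, give the graded pieces their subquotient norms, and add up their degrees. For a hyperplane section, this is the mechanism of Ni's conservation theorem for the deformation to the normal cone \cite{Ni22}. Ye observed that the defect comes from the graded pieces near the boundary of $\Delta$. We group these pieces into spaces of sections of classes of small volume, whose degrees hardly depend on the metrics.

On a surface the classes $P_t$ need not be ample or semiample, so we follow the ample classes $P_t-\eps E$, where $E$ is supported on the curves orthogonal to $P_t$. The filtration then also has graded pieces on these curves, of rank $O(\eps m)$. To evaluate them, we must extend sections from the curves while losing less than $m/\eps$ in logarithmic norm. We do this by gluing metrics on thin tubes, in the same way at archimedean and non-archimedean places.

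\subsection{Outline of the paper.}
Section~\ref{sec:setup} fixes the conventions. Section~\ref{sec:vanishing} studies the degrees of spaces of sections vanishing along a divisor, and Section~\ref{sec:boundary} constructs $\hh$. Section~\ref{sec:extension} contains the extension estimates. Theorem~\ref{thm:adapted} is proved in Section~\ref{sec:adapted}. Theorem~\ref{thm:surface} and the examples are in Section~\ref{sec:surface}.

\section{Adelic degrees and the concave transform}\label{sec:setup}

\subsection{Adelic vector spaces.}
Absolute values on $K$ extend the usual ones on $\QQ$, and $n_v=[K_v:\QQ_v]/[K:\QQ]$. Our degrees are therefore those of \cite{Ye26} divided by $[K:\QQ]$.

An \emph{adelic vector space} is a $K$-vector space $V$ of finite dimension $r$ with a norm on each $V\otimes K_v$. The norms are ultrametric at finite places and come from one lattice at almost all places. Using a basis and the determinant norms, put
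\[
\dg V=-\sum_v n_v\log\|e_1\wedge\dots\wedge e_r\|_v .
\]
This differs from the adelic Euler characteristic by $O(r\log(r+1))$. We use three standard facts.
\begin{itemize}
\item For any filtration of $V$, the degree of $V$ is the sum of the degrees of the graded pieces with their subquotient norms, up to $O(r\log(r+1))$. Indeed there is no error for Hermitian norms, and John's theorem reduces to that case.
\item If $\|\cdot\|'_v\le e^{b_v}\|\cdot\|_v$ for all $v$, then $\dg V'\ge\dg V-r\sum n_vb_v$.
\item If $V$ has a basis with $\sum_v n_v\log\|e_i\|_v\le b$ for all $i$, then $\dg V\geq-rb$.
\end{itemize}

\begin{defn}
Two families of adelic norms on spaces $V_m$ are \emph{comparable} if they agree outside a fixed finite set of places and their ratio is $e^{O(m)}$ at the other places. The degrees then differ by $O(m\dim V_m)$.
\end{defn}

\subsection{Adelic line bundles.}
An adelic line bundle has a continuous metric on the analytification at each place, and these metrics come from one model at almost all places. Its sections carry the sup norms.

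A metric is \emph{semipositive} if it is plurisubharmonic (archimedean case) or a uniform limit of nef model metrics (non-archimedean case). If $L$ is ample and $\ov L$ is semipositive, the arithmetic Hilbert--Samuel formula gives $\chi(\ov L)=\ov L^{n+1}/(n+1)!$ \cite{Zha95a,Zha95b}.

On a smooth curve, a line bundle $N$ of degree zero has a flat adelic metric, which is semipositive, and
\begin{equation}\label{eq:FH}
\ov N^2=-2\NT(N)
\end{equation}
by \cite{Fal84,Hri85}. This fixes our normalization of $\NT$. It extends to a positive definite quadratic form on $\Pic^0\otimes\RR$.

\subsection{The concave transform.}
Consider a flag of irreducible subvarieties $X_i$ of codimension $i$, all smooth at $x\in X(K)$. Successive orders of vanishing define a valuation $\nu$ on sections, with values in $\ZZ^n$ ordered lexicographically. The Okounkov body $\Delta$ is the closure of the set of all $\nu(f)/m$ with $0\neq f\in H^0(X,mL)$.

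For a value $\alpha$ of $\nu$ on $H^0(X,mL)$, put
\[
F_m(\alpha)=\dg\bigl(\{\nu\ge\alpha\}/\{\nu>\alpha\}\bigr).
\]
This description of Yuan's discrete transform is due to Boucksom and Chen \cite{BC11}.

\begin{prop}[{\cite[Cor.~2.2, Lemma~2.4, Prop.~2.5]{Yua09}}]\label{prop:yuan}
The numbers $F_m(\alpha)/m$ are bounded above. There is a concave function $c$ on the interior $\Delta^\circ$ with the following property. For each compact $\Sigma\subset\Delta^\circ$ and $m$ large, every $\alpha\in m\Sigma\cap\ZZ^n$ is a value, and $F_m(\alpha)/m-c(\alpha/m)$ tends to $0$ uniformly in $\alpha$.
\end{prop}

Summing over $\alpha$ gives Yuan's inequality $\chi(\ov L)\le\int_\Delta c$. Since $\chi(\ov L)$ is finite by Proposition~\ref{prop:cont} below, $c$ is integrable.

\begin{rem}\label{rem:field}
Both $c$ and $\chi$ are unchanged by a finite Galois extension of $K$. Indeed, the new sup norms are Galois invariant. Taking traces shows that they differ from the scalar extensions of the old ones by factors independent of $m$, equal to $1$ at almost all places. We may thus assume that $K$ is totally imaginary and that any given finite set of subvarieties is defined over $K$.
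\end{rem}

\section{Sections vanishing along a divisor}\label{sec:vanishing}

\subsection{Two estimates.}
Fix finitely many adelic line bundles on $X$, including $\ov L$ and the bundles $\OO(Y_i)$ of some prime divisors $Y_1,\dots,Y_r$. Let $s_i$ be the canonical section of $\OO(Y_i)$. A \emph{combination of size $m$} is an integer combination of the fixed bundles with coefficients at most $m$ in absolute value. Implied constants may depend on these data.

\begin{lemma}\label{lem:division}
For each place $v$ and each $\eta>0$ there is $A>0$ such that
\[
\|f s_1^{j_1}\cdots s_r^{j_r}\|_v\geq e^{-\eta m-A(j_1+\dots+j_r)}\|f\|_v
\]
for every section $f$ of a combination of size $m$ and all $j_i\ge0$. Outside a fixed finite set of places, the two norms are equal.
\end{lemma}

\begin{proof}
It suffices to find a compact set $S$, disjoint from the $Y_i$, such that $\|f\|_v\le e^{\eta m}\sup_S|f|$.

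If $v$ is finite, approximate the metrics by model metrics on one normal model. Take for $S$ the finite set of points attached to the components of its special fibre. For almost all $v$ no approximation is needed, $S$ is one point, and $|s_i|=1$ there.

If $v$ is archimedean, every point is the centre of a small analytic disc whose boundary avoids the $Y_i$, and on which the metrics are nearly constant in local frames. Small translates of the disc have the same properties. Compactness of $X$ and the maximum principle give $S$.
\end{proof}

For an effective divisor $Z$ supported on the $Y_i$, put
\[
V_m(Z)=H^0(X,mL-Z)\subset H^0(X,mL),
\]
with the induced norms. If the coefficients of $Z$ are $O(m)$, Lemma~\ref{lem:division} shows that these norms are comparable to the sup norms of $mL-Z$.

\begin{lemma}\label{lem:mono}
Let $0\le Z\le Z'$ have coefficients $O(m)$. Then $\dg V_m(Z)\le O(m)\dim V_m(Z)$, and
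\[
\dg V_m(Z)\le\dg V_m(Z')+O(m)\dim\bigl(V_m(Z)/V_m(Z')\bigr)+o(m^{n+1}).
\]
\end{lemma}

\begin{proof}
For an adelic line bundle $\ov H$ on a projective variety $Y$, every subspace $W$ of $H^0(Y,mH)$ satisfies $\dg W\le O(m)\dim W$. This is the finiteness of the asymptotic maximal slope \cite{BC11}. The same bound holds for combinations of size $O(m)$, because multiplication by powers of fixed sections embeds their sections in those of a multiple of one very ample $H$. This proves the first assertion.

For the second, pass from $Z$ to $Z'$ by adding one $Y_i$ at a time. Each graded piece injects into the sections of a combination of size $O(m)$ on $Y_i$. By Lemma~\ref{lem:division}, the injection has norm $e^{O(m)}$ at finitely many places and at most $1$ elsewhere. Apply the bound above on $Y_i$.
\end{proof}

\subsection{Continuity.}

\begin{defn}
For an effective $\RR$-divisor $Z$ supported on the $Y_i$, with $L-Z$ big, put
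\[
\chi(\ov L;Z)=\limsup_{m\to\infty}m^{-n-1}\dg V_m(\lceil mZ\rceil).
\]
\end{defn}

\begin{prop}\label{prop:cont}
Let $Z_m$ be effective divisors supported on the $Y_i$, with $Z_m/m\to Z$ and $L-Z$ big.
\begin{itemize}
\item[i)] The upper limit of $m^{-n-1}\dg V_m(Z_m)$, along any set of integers with bounded gaps, is $\chi(\ov L;Z)$.
\item[ii)] The function $Z\mapsto\chi(\ov L;Z)$ is finite and continuous.
\item[iii)] If $L-Z$ is ample, the upper limit in i) is a limit.
\end{itemize}
\end{prop}

\begin{proof}
Since $L-Z$ is big, for some $q$ there are nonzero sections of $qL$ and of $(q+1)L$ whose order along each $Y_i$, divided by the degree, exceeds the coefficient of $Y_i$ in $Z$. For every large $d$, let $\sigma_d\in H^0(X,dL)$ be a monomial in these two sections. When applying the lemmas above, we add the components of their divisors to our list.

Fix a small $\delta>0$. Let $Z'$ and $Z''$ be effective and sufficiently close to $Z$ in terms of $\delta$, with approximating sequences $Z'_m$ and $Z''_m$. If $m$ is large and $\delta m\le m-m'\le2\delta m$, then
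\[
Z'_{m'}+\dv\sigma_{m-m'}-Z''_m
\]
is effective, with coefficients $O(\delta m)$. Hence $\sigma_{m-m'}V_{m'}(Z'_{m'})$ is a subspace of $V_m(Z''_m)$ of codimension $O(\delta m^n)$. Lemmas~\ref{lem:mono} and~\ref{lem:division} give
\begin{equation}\label{eq:sandwich}
\dg V_m(Z''_m)\le\dg V_{m'}(Z'_{m'})+\omega(\delta)\,m^{n+1},
\qquad\lim_{\delta\to0}\omega(\delta)=0 .
\end{equation}
We can choose $m'$ in any set with bounded gaps. Taking $Z'=Z''=Z$ and letting $\delta\to0$ proves i).

Suppose that $Z$ is rational and $L-Z$ is ample. The algebra $\bigoplus V_m(mZ)$, taken over sufficiently divisible $m$, is finitely generated. Bases of monomials in the generators show that $\chi(\ov L;Z)>-\infty$. Moreover, the upper limit along these $m$ is a limit. This is the existence of the sectional capacity of a finitely generated adelically normed linear series containing an ample series \cite[\S3]{BC11}.

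By \eqref{eq:sandwich}, the set of $Z$ with $\chi(\ov L;Z)>-\infty$ is open and closed in the convex set where $\chi(\ov L;Z)$ is defined. By Kodaira's lemma, it is nonempty after enlarging the list of the $Y_i$. Lemma~\ref{lem:mono} excludes the value $+\infty$. So the function is finite, and \eqref{eq:sandwich} shows that it is continuous.

For iii), apply \eqref{eq:sandwich} with $Z'=Z$ and $m'$ arbitrary, and with $Z''$ rational and $m$ sufficiently divisible. Letting $Z''\to Z$ and $\delta\to0$ shows that the lower limit is at least $\chi(\ov L;Z)$.
\end{proof}

\section{Boundary heights}\label{sec:boundary}

\subsection{Definition.}
Let $\mathcal B$ be a bounded subset of a finite-dimensional subspace of $\Pic(X)_\RR$. A \emph{presentation} of $\mathcal B$ consists of an adelic line bundle $\ov L$ and effective $\RR$-divisors $Z_\beta$ with $L-Z_\beta=\beta$, for $\beta\in\mathcal B$. We require the $Z_\beta$ to have bounded coefficients and to be supported on a fixed finite set of prime divisors. Presentations always exist. For $\beta$ big, we put $\chi(\beta)=\chi(\ov L;Z_\beta)$.

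\begin{lemma}\label{lem:presentation}
A change of presentation changes $\chi(\beta)$ by $O(\vol\beta)$. For $\theta$ in a compact subset of $(0,\infty)$, we have $\chi(\theta\beta)=\theta^{n+1}\chi(\beta)+O(\vol\beta)$.
\end{lemma}

\begin{proof}
Write $L=\OO(H)$ and $L'=\OO(H')$ for two presentations. The $\RR$-divisor $(H-Z_\beta)-(H'-Z'_\beta)$ is a bounded real combination of finitely many fixed principal divisors. We can therefore choose approximating sequences such that $mH-Z_m$ and $mH'-Z'_m$ differ by an integer combination of these, with coefficients $O(m)$. This identifies the two spaces of sections. Their norms are comparable, uniformly in $\beta$, and Proposition~\ref{prop:cont}\,i) gives the first assertion.

For the second, argue in the same way, using level $m$ for $\theta\beta$ and level $\lfloor\theta m\rfloor$ for $\beta$. We may assume $\theta\geq 1$ by symmetry.
\end{proof}

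\begin{prop}\label{prop:h}
Let $P\in\Pic(X)_\RR$ be pseudoeffective and not big, and let $B$ be big. The limit
\[
\hh(P)=-\lim_{\eps\to0^+}\chi(P+\eps B)=-\lim_{\eps\to0^+}\chi\bigl((1-\eps)P+\eps B\bigr)
\]
exists in $[0,\infty)$. It depends neither on $B$ nor on the presentation.
\end{prop}

\begin{proof}
Since $\vol(P+\eps B)\to0$, Lemma~\ref{lem:presentation} allows us to use any presentation, and it reduces the second limit to the first.

Let $B'$ be another big class, represented by an effective $\RR$-divisor. As $B$ is big, it has an effective representative whose support contains that of $B'$. Write $P=L-Z$ with $Z\ge B+B'$. For $\eps'$ small compared with $\eps$ we have $Z-\eps B\le Z-\eps'B'$, so Lemma~\ref{lem:mono} gives
\[
\chi(\ov L;Z-\eps B)\le\liminf_{\eps'\to0}\chi(\ov L;Z-\eps'B')+O\bigl(\vol(P+\eps B)\bigr).
\]
Thus the lower limit for $B'$ is not $-\infty$, and it is at least the upper limit for $B$. By symmetry, both limits exist and are equal. They are nonpositive by the first assertion of Lemma~\ref{lem:mono}.
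\end{proof}

\subsection{First properties.}
By Lemma~\ref{lem:presentation}, $\hh$ is homogeneous of degree $n+1$. It is unchanged under pullback by a birational morphism of smooth varieties, since the spaces of sections and their norms are unchanged.

If $P$ is rational and carries a semipositive adelic metric, apply the Hilbert--Samuel formula to $\ov P+\eps\ov B$, with $B$ ample and $\ov B$ semipositive. This gives $\hh(P)=-\ov P^{n+1}/(n+1)!$. In particular, $\hh(P)=0$ if $P$ is semiample, because $\ov P$ can then be pulled back from a variety of smaller dimension.

\begin{lemma}\label{lem:curve}
Let $Y$ be a smooth curve with a rational point $y$. Let $M_m$ be integer combinations of fixed adelic line bundles on $Y$, whose coefficients divided by $m$ converge within a fixed bounded set. Assume that the limit class $M$ has degree $d>0$. Then every limit point of $m^{-2}\dg H^0(Y,M_m)$ is
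\[
-\NT(M-dy)+O(d).
\]
In particular, $\hh=\NT$ on $\Pic^0(Y)_\RR$.
\end{lemma}

\begin{proof}
Choose a presentation which depends affinely on the coefficients of $M$. By Proposition~\ref{prop:cont}\,iii) and comparability, every limit point is $\chi(M)+O(d)$, and $\chi(M)$ is continuous. We may therefore assume that $M$ is rational.

Fix a semipositive metric on $\OO(y)$. Give each fixed bundle of degree $e$ the sum of a flat metric and $e$ times this metric. The change affects the limit by $O(d)$. Now $\ov M=\ov N+d\,\ov{\OO(y)}$ is semipositive, with $\ov N$ flat. By \eqref{eq:FH}, the limit is $\frac12\ov M^2=-\NT(N)+O(d)$.
\end{proof}

\section{Extension of sections}\label{sec:extension}

\subsection{Ample classes.}
The \emph{distance} between two metrics is the supremum of the absolute value of the logarithm of their ratio. For one semipositive line bundle, the next lemma is the extension theorem of \cite{Zha95a,Ran06,CM18}.

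\begin{lemma}\label{lem:extension}
Let $Y\subset X$ be a smooth prime divisor, and let $\ov M_1,\dots,\ov M_k,\ov T$ be adelic line bundles with the $M_i$ ample. Assume that at each place $v$, the metric of each $\ov M_i$ is within distance $b_v$ of a semipositive metric. Put $M=T+\sum a_iM_i$, with $a_i\ge0$ and $|a|=\sum a_i\to\infty$. Then $H^0(X,M)\to H^0(Y,M)$ is surjective, and the quotient norms satisfy
\[
\|g\|_{v,Y}\le\|g\|_{v,\mathrm{quot}}\le e^{(2b_v+o(1))|a|}\,\|g\|_{v,Y}.
\]
Outside a fixed finite set of places, the two norms are equal.
\end{lemma}

\begin{proof}
Over a localization of $\OO_K$, choose smooth models $\mathcal Y\subset\mathcal X$ on which the metrics come from line bundles, with the $\mathcal M_i$ ample. Serre vanishing on $\PP(\bigoplus\mathcal M_i)$ gives $H^1(\mathcal X,\mathcal M-\mathcal Y)=0$ for $|a|$ large. This proves surjectivity and the last assertion.

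At each remaining place we may assume that the metrics are semipositive. By uniform approximation, we may then assume that they are smooth and positive, or that they come from ample $\QQ$-line bundles on one model. Denominators only lead to finitely many choices of $T$.

In the archimedean case, the Ohsawa--Takegoshi--Manivel theorem \cite{Man93} extends sections with an $L^2$ constant independent of $a$. The $L^2$ and sup norms differ by $e^{o(|a|)}$.

In the non-archimedean case, Serre vanishing extends all sections on the closure $\mathcal Y$ of $Y$. The normalization of $\mathcal Y$ is finite and is an isomorphism on the generic fibre. Hence these sections contain a fixed multiple of the unit ball of the sup norm.
\end{proof}

\subsection{Tubes around a curve.}
In the rest of this section $X$ is a surface. At a place $v$, a function $\varphi$ is \emph{$\ov M$-psh} on an open set if the metric $|\cdot|e^{-\varphi}$ on $M$ is semipositive there.

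If $v$ is finite, we use this notion only for piecewise $\QQ$-linear metrics and functions, and we take all additive constants in $\QQ\log p$, where $v\mid p$. By Gubler and Martin \cite{GM19}, semipositivity of such metrics is a local property. On $X$ it is equivalent to nefness of the model, and the maximum of two $\ov M$-psh functions is $\ov M$-psh.

\begin{lemma}\label{lem:tube}
Let $\Gamma\subset X$ be a smooth geometrically irreducible curve with canonical section $s$. Let $P$ and $G$ be $\QQ$-line bundles with $P\cdot\Gamma=0$ and $G\cdot\Gamma>0$. Give $P$, $G$ and $\OO(\Gamma)$ smooth or model metrics at $v$. There is $A>0$ such that, for all small rational $\eps>0$, the tube $\{|s|<\eps^2\}$ carries a continuous $(\ov P+\eps\ov G)$-psh function $\varphi$ with $|\varphi|\le A$.
\end{lemma}

\begin{proof}
Choose smooth or model functions $u$ and $w$ on $\Gamma$ which make $\ov P|_\Gamma$ flat and $\ov G|_\Gamma$ positive. Extend them to $X$. In the non-archimedean case this is possible because vertical ideal sheaves extend from the closure of $\Gamma$ to a model of $X$.

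Let $v$ be finite, and choose a model of $X$ carrying all these data. The function $|s|$ is bounded below on the points that reduce outside the closure of $\Gamma$. For small $\eps$, the whole tube therefore reduces into this closure. The modified models of $P$ and $G$ are nef on its special fibre, so $\varphi=u+\eps w$ works.

Let $v$ be archimedean, and let $\alpha$ and $\beta$ be the curvature forms of the modified metrics on $P$ and $G$. After adding a large multiple of $|s|^2$ to $w$, the form $\beta$ is positive near $\Gamma$. Since $\alpha$ restricts to zero on $\Gamma$, there are $c_0,c_1>0$ such that, for tangent vectors $\xi$ near $\Gamma$,
\begin{gather*}
\alpha(\xi)\ge-c_1\bigl(|s||\xi|^2+|\nabla_\xi s||\xi|\bigr),\qquad
\beta(\xi)\ge c_0|\xi|^2,\\
dd^c|s|^2(\xi)\ge c_0|\nabla_\xi s|^2-c_1|s|^2|\xi|^2 .
\end{gather*}
Hence $\alpha+\eps\beta+c_2\eps^{-1}dd^c|s|^2\ge0$ on the tube, for a large fixed $c_2$ and small $\eps$. Take $\varphi=u+\eps w+c_2\eps^{-1}|s|^2$.
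\end{proof}

\subsection{Nef and big classes.}
Gluing a metric near a curve to a metric with poles along it is a familiar device over $\mathbb C$; see \cite{Bru10,Koi15}. Here the curves may form cycles, so their flat metrics need not be compatible at the intersection points.

\begin{prop}\label{prop:glue}
Let $P$ be a nef and big $\QQ$-line bundle. Let $\Gamma_1,\dots,\Gamma_r$ be smooth geometrically irreducible curves with $P\cdot\Gamma_i=0$, and let $E=\sum e_i\Gamma_i$ be a $\QQ$-divisor with $e_i>0$ and $P-E$ ample. Fix adelic metrics on $P$ and on the $\OO(\Gamma_i)$. For rational $0<\eps\le1$, the metric of $\ov P-\eps\ov E$ at $v$ is within distance $b_v(\eps)$ of a semipositive metric, where
\[
\sum_v n_vb_v(\eps)=o(1/\eps)\qquad(\eps\to0).
\]
\end{prop}

\begin{proof}
For almost all $v$, the metrics come from a smooth model on whose special fibre $P-E$ is ample and the $\Gamma_i$ remain geometrically irreducible. On that fibre, $P$ has degree zero on the $\Gamma_i$ and positive degree on every other curve. So we can take $b_v(\eps)=0$ for all $\eps$.

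It remains to treat one place $v$. We may assume that the metrics are smooth or model metrics, and that $\ell_i=\log|s_i|\le0$, where $s_i$ is the canonical section of $\OO(\Gamma_i)$.

\emph{Local functions.} Choose a semipositive $\ov H$ such that all $\ov H-\ov{\OO(\Gamma_j)}$ are semipositive. Since $E\cdot\Gamma_i<0$, there is a rational $\kappa>0$ such that $G=-E-(r-1)\kappa H$ has positive degree on every $\Gamma_i$. Lemma~\ref{lem:tube} gives functions $\varphi_i$ on $\{|s_i|<\eps^2\}$, bounded by a constant $A$ independent of $\eps$.

Choose $q$ between $3\log(1/\eps)$ and $4\log(1/\eps)$, and put
\[
T_i=\{\ell_i\le-q\},\qquad Q=q+\frac{3A}{\eps\kappa},\qquad\lambda_j=\max(\ell_j,-Q).
\]
Each $\lambda_j$ is $\ov H$-psh. Therefore
\[
\Phi_i=\varphi_i+\eps\kappa\sum_{j\neq i}\lambda_j
\]
is $(\ov P-\eps\ov E)$-psh on a neighbourhood of $T_i$, and $\Phi_i\le A$.

\emph{A global function.} Fix a rational $0<\delta\le1$ and take $\eps<\delta$. Since $P-\delta E$ is ample, there is a smooth or model $(\ov P-\delta\ov E)$-psh function $\psi_\delta$ on $X$, with $|\psi_\delta|\le A_\delta$. Put $e=\sum e_j$ and
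\[
\Phi_0=\psi_\delta+(\delta-\eps)\sum_je_j\ell_j+2A+A_\delta+\delta eQ .
\]
This function is $(\ov P-\eps\ov E)$-psh away from the curves, and it tends to $-\infty$ along them. It satisfies $\Phi_0\geq2A$ wherever all $\ell_j\ge-Q$.

\emph{Gluing.} Let $\Phi(y)$ be the maximum of $\Phi_0(y)$ and of those $\Phi_i(y)$ for which $y\in T_i$. Consider a point $y$ with $\ell_i(y)=-q$. If all $\ell_j(y)\geq-Q$, then $\Phi_0(y)>\Phi_i(y)$. Otherwise $\ell_j(y)<-Q$ for some $j\ne i$. Then $y$ lies in the interior of $T_j$, and
\[
\Phi_j(y)-\Phi_i(y)\ge-2A+\eps\kappa(Q-q)=A>0 .
\]
In both cases $\Phi_i$ can be omitted from the maximum near $y$. Thus $\Phi$ is locally a maximum of finitely many continuous psh functions, and it defines a semipositive metric on $P-\eps E$.

Finally,
\[
-A-r\eps\kappa Q\le\Phi\le2A+2A_\delta+\delta eQ .
\]
Since $\eps Q\to3A/\kappa$, we get $\limsup_{\eps\to0}\eps\sup|\Phi|\le3\delta eA/\kappa$. The constants $A$, $e$ and $\kappa$ do not depend on $\delta$, which is arbitrary.
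\end{proof}

\section{The defect of an adapted flag}\label{sec:adapted}

Let $L$ be ample and let the $X_i$ be smooth. For $t\in\RR^i$, put
\[
L_t=L|_{X_i}-\sum_{k=1}^it_k\,\OO_{X_{k-1}}(X_k)|_{X_i}\in\Pic(X_i)_\RR .
\]
Starting from the point $\Omega_0$, define for $t\in\Omega_i$
\[
\mu(t)=\sup\{s: L_t-sX_{i+1}\text{ is big}\},\qquad P_t=L_t-\mu(t)X_{i+1},
\]
and let $\Omega_{i+1}=\{(t,s): t\in\Omega_i,\ 0<s<\mu(t)\}$.

\begin{defn}\label{def:adapted}
The flag is \emph{adapted} to $L$ if $L_t-sX_{i+1}$ is ample on $X_i$ whenever $0\le i<n$, $t\in\Omega_i$ and $0\le s<\mu(t)$.
\end{defn}

This holds if the big and ample cones of each $X_i$ coincide. It also holds if each $X_{i+1}$ is numerically proportional to $L|_{X_i}$. For an adapted flag, the sets $\Omega_i$ are open, bounded and convex.

\begin{proof}[Proof of Theorem~\ref{thm:adapted}]
For $j\in\ZZ^i$, let $G_{m,j}$ be the graded piece of $H^0(X,mL)$ for the first $i$ coordinates of $\nu$, with its subquotient norms. It is a subspace of $H^0(X_i,mL_{j/m})$.

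\emph{The graded pieces.} Let $\Sigma$ be a compact subset of $\{(t,s):t\in\Omega_i,\ 0\le s<\mu(t)\}$. We claim that, for $m$ large and $(j,k)/m\in\Sigma$,
\begin{equation}\label{eq:pieces}
G_{m,(j,k)}=H^0(X_{i+1},mL_{(j,k)/m}),
\end{equation}
with norms comparable to the sup norms.

By induction, the analogous statement holds for $G_{m,j}$. By Lemma~\ref{lem:division}, its subspace of order at least $k$ along $X_{i+1}$ is $H^0(X_i,mL_{j/m}-kX_{i+1})$, with comparable norms. We may enlarge $\Sigma$ to a rational polytope. By Gordan's lemma, these line bundles are then nonnegative integer combinations of finitely many ample ones. Lemma~\ref{lem:extension} proves the claim.

Every value $(j,k)$ with $j/m\in\Omega_i$ satisfies $0\le k\le m\mu(j/m)$. Together with \eqref{eq:pieces}, this shows by induction that $\Omega_i$ is the interior of the projection of $\Delta$. In particular, $\Omega_n=\Delta^\circ$.

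\emph{Their degrees.} We prove by descending induction on $i$ that there is a function $\chi_i$ on $\Omega_i$, bounded above, such that
\[
m^{-(n-i+1)}\dg G_{m,j_m}\longrightarrow\chi_i(t)\qquad\text{whenever }j_m/m\to t\in\Omega_i .
\]
Such a function is automatically continuous, and the convergence is uniform on compact sets. Proposition~\ref{prop:yuan} gives the case $i=n$, with $\chi_n=c$.

Let $i<n$ and $j_m/m\to t$, and fix a small $\eps>0$. Filter $G_{m,j_m}$ by the order $k$ along $X_{i+1}$, and divide all degrees by $m^{n-i+1}$.
\begin{itemize}
\item The pieces with $k<\eps m$ contribute $O(\eps)$. Indeed, each has degree $O(m^{n-i})$ by \eqref{eq:pieces} and Proposition~\ref{prop:cont}.
\item The pieces with $\eps m\le k<(\mu(t)-\eps)m$ contribute $\int_\eps^{\mu(t)-\eps}\chi_{i+1}(t,s)\,ds$ in the limit.
\item The remaining subspace is a complete space of sections on $X_i$, with ample limit class $P_t+\eps X_{i+1}$. Its norms are comparable to the sup norms, with constants independent of $\eps$. This class lies on the segment from $L_t$ to $P_t$. By Propositions~\ref{prop:cont}\,iii) and~\ref{prop:h}, all limit points of its contribution tend to $-\hh(P_t)$ as $\eps\to0$.
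\end{itemize}
Letting $\eps\to0$, we see that the limit exists, is finite, and equals
\[
\chi_i(t)=\int_0^{\mu(t)}\chi_{i+1}(t,s)\,ds-\hh(P_t).
\]
We have $\chi_0=\chi(\ov L)$ and $\chi_n=c$. Since $c$ is bounded above and $\hh\ge0$, Tonelli's theorem turns this recursion into the stated formula.
\end{proof}

\begin{cor}
Assume that $X_{i+1}$ is $\QQ$-linearly equivalent to $\lambda_iL|_{X_i}$ for $0\le i\le n-2$, and put $C=X_{n-1}$. Then
\[
D=\frac{2}{(n+1)!\,\lambda_0\cdots\lambda_{n-2}}\;\NT_C\bigl(L|_C-(L\cdot C)\,x\bigr).
\]
Thus the lower bound of \cite[Theorem~1.3]{Ye26} is an equality for these flags.
\end{cor}

\begin{proof}
For $i\le n-2$ we have $P_t=0$. For $i=n-1$ we have
\[
P_t=\Bigl(1-\sum_k\lambda_{k-1}t_k\Bigr)\bigl(L|_C-(L\cdot C)\,x\bigr).
\]
Apply Lemma~\ref{lem:curve} and integrate over the simplex $\Omega_{n-1}$.
\end{proof}

\section{The defect on a surface}\label{sec:surface}

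\subsection{Zariski decompositions.}
We use the notation of Theorem~\ref{thm:surface}, and the following facts from \cite[Theorem~6.4]{LM09} and \cite[\S2]{KLM12}. On $[a,\mu]$, the divisor $N_t$ is continuous and increasing, and it does not contain $C$. It is affine with rational coefficients on each interval of a finite subdivision. Moreover,
\[
\Delta=\{(t,y): a\le t\le\mu,\ \ y_-(t)\le y\le y_+(t)\},
\]
where $y_-(t)=\ord_x(N_t|_C)$ and $y_+(t)=y_-(t)+P_t\cdot C$. In particular, $P_t\cdot C>0$ for $a<t<\mu$.

On each open interval of the subdivision, the finite set of curves orthogonal to $P_t$ is constant, because $P_t$ is nef and affine in $t$. By Remark~\ref{rem:field}, we may assume that these curves are geometrically irreducible and have rational points.

We may also assume that they are smooth, and that $C$ is smooth, by blowing up. This shears $\nu$ by a unimodular map and does not change the normed graded pieces, so $D$ is unchanged. The classes $P_t$ are pulled back, and the new curves are rational. Hence the right-hand side of Theorem~\ref{thm:surface} is unchanged too.

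Put $Z_t=tC+N_t$. A section of $mL$ of order at least $mt$ along $C$ vanishes along $mZ_t$. The function
\[
\chi(t)=\chi(\ov L;Z_t)
\]
is continuous on $[a,\mu)$ by Proposition~\ref{prop:cont}, and $\chi(a)=\chi(\ov L)$.

\subsection{The formula on one interval.}
Fix an open interval $I$ of the subdivision. Let $\Gamma_1,\dots,\Gamma_r$ be the curves orthogonal to $P_t$ for $t\in I$, and write $dN_t/dt=\sum\rho_i\Gamma_i$, with $\rho_i\ge0$. Put
\[
h_C(t)=\NT_C\bigl(P_t|_C-(P_t\cdot C)\,x\bigr),\qquad h_i(t)=\NT_{\Gamma_i}(P_t|_{\Gamma_i}).
\]

\begin{prop}\label{prop:interval}
Let $t_0<t_1$ be rational points of $I$, and let $\Delta'=\Delta\cap\{t_0\le t\le t_1\}$. Then
\[
\chi(t_0)-\chi(t_1)=\int_{\Delta'}c-\int_{t_0}^{t_1}\Bigl(h_C(t)+\sum_i\rho_ih_i(t)\Bigr)dt .
\]
\end{prop}

\begin{proof}
By the Hodge index theorem, the $\Gamma_i$ have negative definite intersection matrix. So there is a $\QQ$-divisor $E=\sum e_i\Gamma_i$ with $e_i>0$ and $E\cdot\Gamma_i<0$ for all $i$. After scaling $E$ down, $P_t-E$ is ample for $t_0\le t\le t_1$. If $r=0$, we take $E=0$.

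Fix a small rational $\eps>0$, and let $m\to\infty$ through sufficiently divisible integers. Implied constants below are independent of $\eps$, and the estimates hold for $m$ large in terms of $\eps$.

\emph{The filtration.} For integers $mt_0\le j\le mt_1$, put
\[
Z_{m,j}=\lceil mZ_{j/m}\rceil+\eps mE,\qquad M_{m,j}=mL-Z_{m,j},\qquad U_{m,j}=V_m(Z_{m,j}).
\]
Then $Z_{m,j+1}-Z_{m,j}=C+\sum_ik_{ij}\Gamma_i$, with bounded integers $k_{ij}\geq0$. The measures $\frac1m\sum_jk_{ij}\delta_{j/m}$ converge to $\rho_i\,dt$. We pass from $U_{m,j}$ to $U_{m,j+1}$ by subtracting first $C$, and then the $\Gamma_i$ one at a time.

Each line bundle met in this way is a nonnegative combination of fixed integral multiples of $P_{t_0}-\eps E$ and $P_{t_1}-\eps E$, plus a bundle from a finite set. By Lemma~\ref{lem:extension}, the graded pieces between $U_{m,j}$ and $U_{m,j+1}$ are therefore
\[
W_{m,j}=H^0(C,M_{m,j})
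\]
and, for each $i$, exactly $k_{ij}$ spaces of the form $H^0(\Gamma_i,M_{m,j}+O(1))$.

By Lemmas~\ref{lem:division} and~\ref{lem:extension} and Proposition~\ref{prop:glue}, their subquotient norms differ from the sup norms on the curves by factors at most $e^{b_vm}$, where
\begin{equation}\label{eq:b}
b:=1+\sum_vn_vb_v=o(1/\eps).
\end{equation}
So on any subquotient of dimension $O(\eps m)$ we may use the sup norms, at the cost of an error $O(\eps b\,m^2)$ in the degree.

\emph{The pieces on $\Gamma_i$.} When $j/m\to t$, the limit class $(P_t-\eps E)|_{\Gamma_i}$ has degree $-\eps E\cdot\Gamma_i>0$. By Lemma~\ref{lem:curve}, each of these pieces has degree
\[
-m^2\bigl(h_i(j/m)+O(\eps b)\bigr),
\]
uniformly in $j$. Their total degree is
\begin{equation}\label{eq:gamma}
-m^3\Bigl(\int_{t_0}^{t_1}\sum_i\rho_ih_i(t)\,dt+O(\eps b)\Bigr).
\end{equation}

\emph{The pieces on $C$.} Filter $W_{m,j}$ by the order at $x$. Its graded lines are indexed by the values $\alpha=(j,y)$ of $\nu$ on $U_{m,j}$. The order at $x$ of the corresponding section of $M_{m,j}|_C$ is $y-my_-(j/m)+O(\eps m)$. Let $F^\eps_m(\alpha)$ be the degree of this line. Since $U_{m,j}\subset H^0(X,mL)$, we have $F^\eps_m(\alpha)\le F_m(\alpha)$.

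Choose a large constant $\gamma$, independent of $\eps$, and put
\[
\Sigma_\eps=\{(t,y):t_0\le t\le t_1,\ \ y_-(t)+\gamma\eps\le y\le y_+(t)-\gamma\eps\}\subset\Delta^\circ .
\]
We separate the values lying above, below and inside $m\Sigma_\eps$.

The values above $m\Sigma_\eps$ are those of a subspace $H^0(C,M_{m,j}-kx)$, where the line bundle has degree between $\eps m$ and $2\gamma\eps m$. By Lemma~\ref{lem:curve}, this subspace has degree $-m^2(h_C(j/m)+O(\eps b))$. The sum over $j$ is
\begin{equation}\label{eq:top}
-m^3\Bigl(\int_{t_0}^{t_1}h_C(t)\,dt+O(\eps b)\Bigr).
\end{equation}

The values below $m\Sigma_\eps$ correspond to orders $k=O(\eps m)$. For these, $M_{m,j}|_C-kx$ is a combination of size $O(m)$ whose degree is at least a fixed positive multiple of $m$. Cutting it into nearly equal parts, we write it as a sum of $O(m)$ globally generated bundles from a fixed finite set. It therefore has a section which does not vanish at $x$ and is a product of $O(m)$ fixed sections. This gives $F_m^\eps(\alpha)\geq-O(bm)$, while $F^\eps_m(\alpha)\le O(m)$ by Proposition~\ref{prop:yuan}. These values contribute $O(\eps b\,m^3)$ in total.

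For the values inside $m\Sigma_\eps$, fix a section $\sigma\in H^0(X,qL)$ with
\[
\dv\sigma\ge q(Z_{t_0}+E),\qquad\ord_C\sigma=qt_0 .
\]
It exists because $P_{t_0}-E$ is ample. Put
\[
\alpha_0=\nu(\sigma)/q,\qquad m'=(1-\eps)m,\qquad
\Sigma'_\eps=\frac{\Sigma_\eps-\eps\alpha_0}{1-\eps}.
\]
For $\gamma$ large and $\eps$ small, $\Sigma'_\eps$ is a compact subset of $\Delta^\circ\cap(I\times\RR)$.

Let $\alpha=(j,y)\in m\Sigma_\eps\cap\ZZ^2$. By Proposition~\ref{prop:yuan}, $\alpha'=\alpha-\eps m\alpha_0=(j',y')$ is a value on $H^0(X,m'L)$. If $\nu(f)\geq\alpha'$, then
\[
\dv(f\sigma^{\eps m/q})\ge m'Z_{j'/m'}+\eps m(Z_{t_0}+E)=mZ_{j/m}+\eps mE,
\]
because $Z_t$ is affine on $I$. So $f\sigma^{\eps m/q}\in U_{m,j}$, and
\[
F_{m'}(\alpha')-O(\eps m)\le F^\eps_m(\alpha)\le F_m(\alpha).
\]
By Proposition~\ref{prop:yuan}, all limit points of $m^{-3}\sum_{\alpha\in m\Sigma_\eps}F^\eps_m(\alpha)$ lie between
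\begin{equation}\label{eq:inner}
(1-\eps)^3\int_{\Sigma'_\eps}c-O(\eps)\qquad\text{and}\qquad\int_{\Sigma_\eps}c .
\end{equation}
Since $c$ is integrable, both bounds tend to $\int_{\Delta'}c$ as $\eps\to0$.

\emph{Conclusion.} The degrees of all the pieces add up to $\dg U_{m,mt_0}-\dg U_{m,mt_1}+o(m^3)$. By \eqref{eq:b}--\eqref{eq:inner}, the difference
\[
\chi(\ov L;Z_{t_0}+\eps E)-\chi(\ov L;Z_{t_1}+\eps E)
\]
tends, as $\eps\to0$, to the right-hand side of the proposition. By Proposition~\ref{prop:cont}\,ii), it also tends to $\chi(t_0)-\chi(t_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Both sides of Proposition~\ref{prop:interval} are continuous in $t_0$ and $t_1$. Summing over the intervals of the subdivision gives, for every $a\le\tau<\mu$,
\[
\chi(\ov L)-\chi(\tau)=\int_{\Delta\cap\{t\le\tau\}}c-\int_a^\tau h_C(t)\,dt
-\sum_\Gamma\int_a^\tau\NT_\Gamma(P_t|_\Gamma)\,dN_\Gamma(t).
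\]
On the last interval, the big classes $P_\tau=L-Z_\tau$ tend to $P_\mu$ along a segment. By Proposition~\ref{prop:h}, $\chi(\tau)\to-\hh(P_\mu)$ as $\tau\to\mu$. The theorem follows.
\end{proof}

\subsection{Consequences and examples.}

\begin{cor}
Assume that $X$ is geometrically a Mori dream surface. Then only the first term of Theorem~\ref{thm:surface} can be nonzero. Yuan's formula holds if and only if $P_t|_C-(P_t\cdot C)\,x$ is torsion on the normalization of $C$ for every rational $t\in[a,\mu]$.
\end{cor}

\begin{proof}
Here $\mu$ is rational, and nef rational classes are semiample. Hence $\hh(P_\mu)=0$, and $P_t$ is torsion on every curve orthogonal to it, for rational $t$. The last assertion follows from the positive definiteness of $\NT_C$.
\end{proof}

For example, on $\PP^2$ with $L=\OO(1)$ and $C$ of degree $d$, possibly singular, we get $D=\frac1{3d}\NT_C(L|_C-dx)$.

\begin{ex}[the second term]
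Let $X$ be the blow-up of $\PP^2$ at ten distinct points $p_1,\dots,p_{10}$ of a smooth cubic. Let $\Gamma$ be the strict transform of the cubic, and let $H$ be the pullback of a line. Then $\Gamma^2=-1$, and $P=H+3\Gamma$ is nef with $P\cdot\Gamma=0$.

Take $L=2H+3\Gamma$, and let $C$ be a line missing the $p_i$. The class $L-tC$ is nef for $t\le1$, and
\[
P_t=(2-t)P,\qquad N_t=3(t-1)\Gamma\qquad(1\le t\le\mu=2).
\]
The curve $C$ is rational and $P_\mu=0$. Therefore
\[
D=\int_1^23(2-t)^2\,\NT_\Gamma(P|_\Gamma)\,dt=\NT_\Gamma\Bigl(10H|_\Gamma-3\sum_ip_i\Bigr).
\]
\end{ex}

For the third term we need one more value of $\hh$.

\begin{prop}\label{prop:selfint}
Let $\Gamma$ be a smooth geometrically irreducible curve on a surface, with $\Gamma^2=0$. Then $\hh(\Gamma)=\frac13\NT_\Gamma(\OO(\Gamma)|_\Gamma)$.
\end{prop}

\begin{proof}
Let $G$ be ample, with a semipositive adelic metric, and use smooth or model metrics throughout. At almost all places, $\ov{\OO(\Gamma)}+\eps\ov G$ is semipositive.

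At each remaining place, take $\varphi$ and $A$ from Lemma~\ref{lem:tube}, with $P=\OO(\Gamma)$. Take $q$ as in the proof of Proposition~\ref{prop:glue}, and put $\ell=\log|s|$. Consider the function equal to $\max(\varphi,\ell+q+2A)$ on $\{\ell\le-q\}$ and to $\ell+q+2A$ elsewhere. It is $(\ov{\OO(\Gamma)}+\eps\ov G)$-psh and of size $O(\log(1/\eps))$.

Now filter $H^0(X,m\Gamma+\eps mG)$ by the order along $\Gamma$. The subspace $H^0(X,\eps mG)$ has degree $O(\eps^2m^3)$. The other pieces are the spaces $H^0(\Gamma,j\Gamma+\eps mG)$ for $1\le j\le m$. By Lemmas~\ref{lem:division}, \ref{lem:extension} and~\ref{lem:curve}, they have degree
\[
-j^2\,\NT_\Gamma(\OO(\Gamma)|_\Gamma)+O\bigl(\eps\log(1/\eps)\,m^2\bigr).
\]
Sum over $j$, divide by $m^3$, and let $m\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{ex}[the third term]
Let $S$ be a del Pezzo surface of degree one, and let $o$ be the base point of $|-K_S|$. Let $p\neq o$ lie on a smooth member $\Gamma$ of this pencil. Let $X$ be the blow-up of $S$ at $p$, let $C$ be the exceptional curve, and let $x$ be any point of $C$.

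Writing $\Gamma$ also for the strict transform, the pullback of $-K_S$ is $L=\Gamma+C$. We have $\Gamma^2=0$ and $\OO(\Gamma)|_\Gamma=\OO(o-p)$. The class $L-tC$ is nef for $0\le t\le\mu=1$, and $P_\mu=\Gamma$. Theorem~\ref{thm:surface} and Proposition~\ref{prop:selfint} give
\[
D=\tfrac13\,\NT_\Gamma(p-o).
\]
So Yuan's formula holds for this flag exactly when $p$ is a torsion point of the elliptic curve $(\Gamma,o)$.
\end{ex}

\end{document}
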